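\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eq}{^{\mathrm{eq}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\aeq}{\operatorname{acl}^{\mathrm{eq}}_P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cb}{\operatorname{Cb}}
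\newcommand{\SU}{\operatorname{SU}}
\newcommand{\gR}{\operatorname{gR}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\code}[1]{\lceil #1\rceil}

\title[Ranks and forking for imaginaries in lovely pairs]{Additive Ranks, Forking and Lascar Rank for Imaginaries in Lovely Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $T$ be a simple theory whose theory $T_P$ of lovely pairs is first order. When $T$ is a theory of algebraically closed fields, Zhu constructed an additive rank on $T_P\eq$ that characterizes forking. We show that such a rank exists on $T_P\eq$ exactly when one exists on $T\eq$, and so for every $T$ of finite SU-rank. We also give a forking criterion for imaginaries that applies to all stable and all supersimple $T$.

For $T$ of finite rank we give a formula for the SU-rank of an arbitrary imaginary. We deduce that Morley rank equals SU-rank on all imaginaries of pairs of algebraically closed fields. Finally, we answer a question of Zhu by showing that Pillay's description of imaginaries fails for some strongly minimal theories.
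\end{abstract}

\maketitle

\section*{Introduction}
Let $T_P$ be the theory of beautiful pairs of a stable theory $T$ \cite{Poi83}, or more generally of lovely pairs of a simple theory $T$ \cite{BPV}. Forking between real sets in $T_P$ can be expressed by forking in $T$. But the pair has new imaginaries whenever $T$ is stable and interprets an infinite group \cite{PV}, and the description of forking does not apply to them; see \cite[Section 3]{CMP}.

For algebraically closed fields (ACF), Pillay \cite{Pil07} proved that each imaginary is interalgebraic with the code of an orbit $G_b(P)*a$ of a special kind. Zhu \cite{Zhu1} calls these codes imaginaries of \emph{Pillay form} and gives them the \emph{geometric rank}
$$\omega\cdot\td(a/P)+\td(b)-\dim G_b.$$
The main result of \cite{Zhu1} is that this yields an additive rank on $T_P\eq$ which characterizes forking. Zhu notes that the method covers strongly minimal theories with elimination of imaginaries and infinite $\acl(\emptyset)$. In \cite{Zhu2}, forking of imaginaries in pairs of pseudofinite fields is reduced to the case of ACF. The closing remark of \cite{Zhu1} leaves open whether Pillay form is available for all stable theories, and how far it matters that algebraically closed sets are models.

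In this article we determine exactly when such a rank exists. Throughout, $T=T\eq$ is a complete simple theory such that $T_P$ is first order. We assume that $T$ eliminates hyperimaginaries, which is automatic if $T$ is stable or supersimple. An \emph{additive rank} takes values in an ordered abelian group, is additive, has local character and characterizes forking (Definition~\ref{D:rank}). We write $C^c$ for the algebraic closure of $\Cb(C/P)$.

\begin{maintheorem}\label{T:A}
The theory $T_P\eq$ has an additive rank if and only if $T$ has one. If $\rho$ is an additive rank on $T$ with values in $\Gamma$, there is a unique additive rank $\gR_\rho$ on $T_P\eq$, with values in $\Gamma\times_{\mathrm{lex}}\Gamma$, such that
\begin{equation}\label{eq:real}
\gR_\rho(a/C)=\bigl(\rho(a/CP),\ \rho((aC)^c/C^c)\bigr)
\end{equation}
for real $a$ and $C$. In particular, if $T$ has finite SU-rank, then $T_P\eq$ has an additive rank with values in $\omega\cdot\mathbb N+\mathbb Z$.
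\end{maintheorem}

Forking can be described even when there is no rank. Call a real set $A$ a \emph{cover} of a set of imaginaries $E$ if $E\subset\aeq(A)$. Put
$$\cl(E):=\bigcap_{A\text{ a cover of }E}\acl(AP),\qquad B_P(E):=\aeq(E)\cap P.$$
A cover is \emph{tight} if it lies in $\cl(E)$. We will see that tight covers exist.

\begin{maintheorem}\label{T:B}
Let $E\subset E_1\cap E_2$ be sets of imaginaries, and let $C$ be a tight cover of $E$ with $C\ind^P_EE_1E_2$. (If $E$ is real, one can take $C=E$.) Then $E_1\ind^P_EE_2$ if and only if
$$\textup{(a)}\ \ \cl(E_1)\ind_{\cl(E)}\cl(E_2)\qquad\text{and}\qquad\textup{(b)}\ \ B_P(E_1C)\ind_{C^c}B_P(E_2C).$$
\end{maintheorem}

We then turn to the SU-rank of imaginaries. Theorem~\ref{T:lascar} gives a formula for every $T$ of finite SU-rank, and it leads to the following statement.

\begin{maintheorem}\label{T:C}
Suppose that $T$ is uncountably categorical and not locally modular, or that $T$ is the theory of a field of SU-rank $1$, possibly with extra structure. For every imaginary $e$ and real set $C$,
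$$\SU_P(e/C)=\omega\cdot\SU(\cl(eC)/\cl(C))+\SU(B_P(eC)/C^c).$$
In the first case, Morley rank and SU-rank agree on all types of $T_P\eq$.
\end{maintheorem}

For real tuples in pairs of ACF this is due to Poizat \cite{Poi01}, with a proof in \cite{MZ}. Theorem~\ref{T:C} shows that an imaginary of Pillay form has Morley rank $\omega\cdot\td(a/P)+\td(b)$, which is its geometric rank plus $\dim G_b$.

Our proofs do not use Pillay form, and it is not available in this generality.

\begin{maintheorem}\label{T:D}
There is a strongly minimal theory $T$ such that some imaginary of $T_P$ is not interalgebraic with any imaginary of Pillay form. There is an uncountably categorical theory for which the same holds after adding any set of constants to $T$.
\end{maintheorem}

Section 1 collects the facts on lovely pairs that we need. Section 2 constructs tight covers and proves Theorem~\ref{T:B}. Theorem~\ref{T:A} is proved in Section 3, Theorem~\ref{T:C} in Section 4, and Theorem~\ref{T:D} in Section 5.

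\section{Preliminaries}
Let $L$ be the language of $T$ and $L_P=L\sqcup\{P\}$. An element is \textbf{real} if it lies in a sort of $T=T\eq$. An \textbf{imaginary} is an element, or a finite tuple, of $T_P\eq$. We use forking calculus, canonical bases and the Lascar inequalities as in \cite{Wag00}. Supersimple theories eliminate hyperimaginaries by \cite{BPW}. We say that $T$ has \textbf{finite SU-rank} if every type of a finite tuple does.

\subsection{Lovely Pairs}
We work in a monster model $(M,P)$ of $T_P$. The assumption that $T_P$ is first order means that $(M,P)$ is a lovely pair. Thus $P\preceq M$, and every $L$-type $p$ of a small tuple over a small set $A$ satisfies:
\begin{enumerate}
\item (\emph{Extension}) $p$ has a realization $a$ with $a\ind_AP$;
\item (\emph{Coheir}) if $p$ does not fork over $A\cap P$, it has a realization in $P$.
\end{enumerate}
In particular, $P$ realizes all types over its small subsets. The assumption holds for stable theories without the finite cover property \cite{Poi83}, hence for uncountably categorical ones. It also holds for theories of SU-rank $1$ \cite{Vas}.

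\subsection{Notation}
The symbols $\ind$, $\acl$, $\dcl$, $\tp$, $\Cb$, $\SU$ refer to $T$, and $\ind^P$, $\aeq$, $\tp_P$, $\SU_P$ refer to $T_P\eq$. For real $A$, the set $A^c$ is the least algebraically closed $Q\subset P$ with $A\ind_QP$. For $Q\subset P$ we have $(AQ)^c=\acl(A^cQ)$, and
$$a\ind_{CC^cQ}P\iff(aC)^c\subset\acl(C^cQ).$$
We call $A$ \textbf{$P$-independent} if $A\ind_{A\cap P}P$.

Parameter sets are small, except that we allow $P$ to be added to them. To do so, we regard $(M,P)$ as a small elementary substructure of a larger lovely pair $(M^*,P^*)$, with $P$ still denoting $P(M)$. Since $M\ind_PP^*$, this changes neither $A^c$ nor the following statements for subsets of $M$.

\subsection{Properties of $T_P$}
\begin{fact}[\cite{Poi83}, \cite{BPV}; see in particular {\cite[3.8 and 7.3]{BPV}}]\label{F:pairs}\leavevmode
\begin{enumerate}
\item $T_P$ is simple. If $T$ is supersimple or stable, so is $T_P$.
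\item An $L$-elementary bijection between $P$-independent sets which preserves the predicate $P$ is $L_P$-elementary.
\item For real sets, $A\ind^P_CD$ if and only if $A\ind_{CP}D$ and $(AC)^c\ind_{C^c}(DC)^c$.
\item If $T$ is stable, every $L_P(M)$-definable relation on $P$ is $L(P)$-definable in $P$.
\end{enumerate}
\end{fact}

Taking $A=D$ in (3), we get $\aeq(C)\cap M=\acl(CC^c)$ and $B_P(C)=C^c$ for real $C$. For a tuple $b$ from $P$, (3) reads
\begin{equation}\label{eq:inP}
b\ind^P_CD\iff b\ind_{C^c}(CD)^c.
\end{equation}
So $\ind^P$ and $\ind$ agree on subsets of $P$, and induction on rank gives $\SU_P(b/C)=\SU(b/C^c)$. In (4), if the relation is $E$-definable, then its canonical parameter in the sense of $T$ lies in $P$ and is definable over $E$.

\section{Covers and Non-forking Independence}
In this section we show that tight covers exist and deduce Theorem~\ref{T:B}.

The set $\cl(E)$ is algebraically closed and contains $P$. It increases with $E$ and depends only on $\aeq(E)$. If $C$ is real, then $\cl(C)=\acl(CP)$. Every conjugate over $E$ of a (tight) cover of $E$ is again one. Hence covers can be chosen independent over $E$ from any given small set.

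\begin{lemma}\label{L:base}
For every set of imaginaries $E$ we have $E\ind^P_{B_P(E)}P$.
\end{lemma}
\begin{proof}
Let $b$ be a finite tuple from $P$. Choose covers $A,A'$ of $E$ such that $b,A,A'$ are $L_P$-independent over $E$. Then $b\ind^P_AA'$ and $b\ind^P_{A'}A$, so \eqref{eq:inP} gives
$$\Cb(b/(AA')^c)\subset A^c\cap (A')^c.$$
This intersection is $B_P(E)$, because $A\ind^P_EA'$. By \eqref{eq:inP} again, $b\ind^P_{B_P(E)}AA'$. Hence $b\ind^P_{B_P(E)}E$.
\end{proof}

The next lemma adapts to simple theories an idea from \cite{PV,Pil07}: an imaginary is algebraic over a real tuple which is almost internal to $P$ over it.

\begin{lemma}\label{L:tight}
Let $E$ be a set of imaginaries.
\begin{enumerate}
\item If $A,A'$ are covers of $E$ and $A\ind^P_EA'$, then $\cl(E)=\acl(AP)\cap\acl(A'P)$.
\item $E$ has a tight cover. For any tight cover $A$ we have $\cl(E)=\acl(AP)$.
\item If $C\subset\cl(E)$ is small, then $\cl(EC)=\cl(E)$.
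\item If $e$ is an imaginary and $C$ is real, then $eC$ has a tight cover $aC$ with $a$ finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If three covers $A_1,A_2,A_3$ are independent over $E$, then $A_1\ind^P_{A_3}A_2$. By Fact~\ref{F:pairs}(3),
\begin{equation}\label{eq:three}
A_1\ind_{A_3P}A_2,\quad\text{and so}\quad\acl(A_1P)\cap\acl(A_2P)\subset\acl(A_3P).
\end{equation}
Let $C$ be any cover. Choose covers $A''\ind^P_EAA'C$ and $A'''\ind^P_EAA'A''C$. Apply \eqref{eq:three} to the triples $(A,A',A'')$, $(A,A',A''')$ and $(A'',A''',C)$. We obtain $\acl(AP)\cap\acl(A'P)\subset\acl(CP)$, as required.

(2) Take covers $A,A',A''$ independent over $E$, and let $D_0=\Cb(A/\acl(A'A''P))$. By \eqref{eq:three}, $D_0$ lies in both $\acl(A'P)$ and $\acl(A''P)$. By (1), it lies in $\cl(E)$. Put $D=D_0\cup(AA'D_0)^c$, a small subset of $\cl(E)$. Then $A\ind_{DP}A'$ and $(AD)^c=(A'D)^c=D^c$. Thus $A\ind^P_DA'$, and
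$$E\subset\aeq(A)\cap\aeq(A')\subset\aeq(D).$$
So $D$ is a tight cover. The second assertion is immediate from the definitions.

(3) If $A$ is a tight cover of $E$, then $AC$ covers $EC$. Hence $\cl(EC)\subset\acl(ACP)=\cl(E)$.

(4) In a tight cover of $eC$, choose a finite tuple $a$ with $e\in\aeq(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By the choice of $C$, both $E_1\ind^P_EE_2$ and $E_1\ind^P_CE_2$ are equivalent to $E_1\ind^P_EE_2C$. By Lemma~\ref{L:tight}, $\cl(C)=\cl(E)$ and $\cl(E_iC)=\cl(E_i)$. Replacing $E_i$ by $E_iC$, we may therefore assume that $E=C$.

Choose tight covers $A_i\supset C$ of $E_i$ with $A_1\ind^P_{E_1}E_2$ and $A_2\ind^P_{E_2}A_1$. By transitivity, $E_1\ind^P_CE_2$ is equivalent to $A_1\ind^P_CA_2$, that is, to
$$A_1\ind_{CP}A_2\quad\text{and}\quad A_1^c\ind_{C^c}A_2^c.$$
By tightness, the first condition is (a). The second implies (b), since $B_P(E_i)\subset A_i^c$.

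Conversely, assume (b). Lemma~\ref{L:base} gives $A_i^c\ind^P_{B_P(E_i)}E_i$. With the choice of the $A_i$, this yields
$$A_1^c\ind_{B_P(E_1)}B_P(E_2)\quad\text{and}\quad A_2^c\ind_{B_P(E_2)}A_1^c.$$
The first of these and (b) give $A_1^c\ind_{C^c}B_P(E_2)$. The second then gives $A_1^c\ind_{C^c}A_2^c$.
\end{proof}

\begin{rmk}
A suitable $C$ can be recognized using forking in $T$. Fix a cover $A$ of $E_1E_2$. Then $C\ind^P_EA$ if and only if, for every cover $A'$ of $E$,
$$C\ind^P_AA'\implies C\ind^P_{A'}A.$$
Necessity follows from transitivity. For sufficiency, take $A'\ind^P_EAC$. Both sides of the implication concern real sets, so Fact~\ref{F:pairs}(3) applies to them. This genericity of $C$ takes the place of the double coset condition in the criterion of \cite{Zhu1}.
\end{rmk}

\section{The Geometric Rank}
In this section we prove Theorem~\ref{T:A} and give an intrinsic formula for the resulting rank. We identify finite tuples with the sets they enumerate.

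\begin{defi}\label{D:rank}
Let $\Gamma$ be an ordered abelian group. An \textbf{additive rank} on a simple theory assigns a value $\rho(a/C)\in\Gamma$ to each finite tuple $a$ and small set $C$, so that:
\begin{enumerate}
\item[(R1)] $\rho(a/C)$ depends only on the type of $(a,C)$;
\item[(R2)] $\rho(ab/C)=\rho(a/bC)+\rho(b/C)$;
\item[(R3)] if $C\subset D$, then $\rho(a/D)\leq\rho(a/C)$, with equality if and only if $a$ is independent from $D$ over $C$;
\item[(R4)] $\rho(a/C)=\rho(a/C_0)$ for some finite $C_0\subset C$.
\end{enumerate}
\end{defi}

Given (R3), condition (R4) says that the theory is supersimple. It lets us extend $\rho$ to large parameter sets. By (R2), $\rho(a/aC)=0$. Then (R3) shows that $\rho(a/C)\geq0$, with equality exactly when $a$ is algebraic over $C$. It follows that $\rho(a/C)$ depends only on the algebraic closures of $C$ and $aC$.

Call $Y$ \textbf{finitely generated} over $X$ if it is interalgebraic over $X$ with a finite tuple $a$. In that case we write $\rho(Y/X)$ for $\rho(a/X)$, and similarly for SU-rank. In a supersimple theory, any $Y$ algebraic over $aX$ is finitely generated over $X$: it is generated by any finite $b\subset Y$ such that $a$ is independent from $Y$ over $bX$.

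\begin{lemma}\label{L:real}
If $\rho$ is an additive rank on $T$, then \eqref{eq:real} defines an additive rank on the real sorts of $T_P$.
\end{lemma}
\begin{proof}
As $T$ is supersimple and $a\ind_{C(aC)^c}P$, there is a finite $b\subset(aC)^c$ with $a\ind_{Cb}P$. Then $(aC)^c=\acl(bC^c)$, so \eqref{eq:real} makes sense. Conditions (R1) and (R2) hold in each coordinate.

Let $C\subset D$. If $a$ forks with $D$ over $CP$ in $T$, then the first coordinate drops, and $\tp_P(a/D)$ forks over $C$. Otherwise the first coordinate is unchanged and $a\ind_{Cb}DP$, so $(aD)^c=\acl(bD^c)$. The second coordinate then passes from $\rho(b/C^c)$ to $\rho(b/D^c)$. It does not increase, and it is unchanged exactly when $(aC)^c\ind_{C^c}D^c$. Fact~\ref{F:pairs}(3) now gives (R3). Since $T_P$ is supersimple, (R4) follows.
\end{proof}

We pass to imaginaries by subtracting the rank of a fibre. This device is familiar from the dimension theory of geometric structures \cite{Gag}. What we need is that it preserves (R3).

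\begin{lemma}\label{L:extend}
An additive rank $R$ on the real sorts of $T_P$ extends uniquely to an additive rank on $T_P\eq$ with values in the same group.
\end{lemma}
\begin{proof}
First let $a$ be real and $E$ arbitrary. Define
\begin{equation}\label{eq:step1}
R(a/E):=R(a/A),\quad\text{where $A$ is a cover of $E$ and }a\ind^P_EA.
\end{equation}
If $A'$ is another such cover, we may conjugate it over $aE$ so that $A'\ind^P_{aE}A$. Then $a\ind^P_EAA'$, so $R(a/A)=R(a/AA')=R(a/A')$. Thus \eqref{eq:step1} is well defined, and it depends on $E$ only through $\aeq(E)$.

For (R2), take $A\ind^P_Eab$. Then $bA$ covers $bE$ and $a\ind^P_{bE}bA$, so (R2) over $E$ follows from (R2) over $A$. For (R3), let $E\subset E'$. Take a cover $A$ of $E$ with $A\ind^P_EaE'$, and a cover $A'$ of $E'$ with $A'\ind^P_{E'}aA$. Then $a\ind^P_{E'}AA'$, and
$$R(a/E')=R(a/AA')\leq R(a/A)=R(a/E).$$
Equality means $a\ind^P_AA'$. This is equivalent to $a\ind^P_EAA'$, and so to $a\ind^P_EE'$.

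Now let $e$ be an imaginary. Define
\begin{equation}\label{eq:step2}
R(e/E):=R(a/E)-R(a/eE),\quad\text{where $a$ is a finite cover of $e$}.
\end{equation}
Enlarging $a$ to $aa'$ adds $R(a'/aE)=R(a'/aeE)$ to both terms, so the choice of $a$ is irrelevant. Condition (R1) is clear. For (R2), use a single $a$ covering both imaginaries; the sum telescopes. For (R3), let $E\subset E'$ and choose $a\ind^P_{eE}E'$. Then
$$R(e/E)-R(e/E')=R(a/E)-R(a/E')\geq0.$$
The difference vanishes exactly when $a\ind^P_EE'$. By the choice of $a$, this is equivalent to $e\ind^P_EE'$. Supersimplicity gives (R4). Finally, the axioms force \eqref{eq:step1} and \eqref{eq:step2}, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Lemmas~\ref{L:real} and~\ref{L:extend} give the existence and uniqueness of $\gR_\rho$. Conversely, restrict an additive rank on $T_P\eq$ to tuples and sets from $P$. By Fact~\ref{F:pairs}(2) and \eqref{eq:inP}, this is an additive rank on $T$. If $T$ has finite SU-rank, then $\SU$ is an additive rank by the Lascar inequalities.
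\end{proof}

\begin{exmp}
Even $\omega$-stability does not guarantee an additive rank. In $\mathrm{DCF}_0$, a generic element $x$ has the same type as $\partial x$. So (R2) would give $\rho(x/\partial x)=0$, although $x$ is not algebraic over $\partial x$. By Theorem~\ref{T:A}, beautiful pairs of $\mathrm{DCF}_0$ have no additive rank either. Theorem~\ref{T:B} still applies to them.
\end{exmp}

From here until the end of Section 4, $T$ has finite SU-rank. We put $\gR:=\gR_{\SU}$ and write $\omega\cdot n+z$ for $(n,z)$.

\begin{lemma}\label{L:split}
Let $E$ be a set of imaginaries.
\begin{enumerate}
\item Let $a$ be a finite tuple from $\cl(E)$, and $A$ a cover of $E$ with $a\ind^P_EA$. Then
$$\SU_P(a/E)=\gR(a/E)=\SU((aA)^c/A^c)<\omega.$$
\item For every imaginary $e$,
$$\SU_P(e/E)=\SU_P(e/EP)+\SU(B_P(eE)/B_P(E)).$$
The same holds with $\gR$ in place of $\SU_P$.
\end{enumerate}
\end{lemma}
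\begin{proof}
(1) Both ranks may be computed over $A$. Since $a\in\acl(AP)$, we have $a\in\acl(A(aA)^c)$. So $a$ and $(aA)^c$ are $L_P$-interalgebraic over $A$.

(2) Choose a finite $b\subset B_P(eE)$ with $B_P(eE)\subset\aeq(bE)$. Lemma~\ref{L:base}, applied to $E$, gives $B_P(eE)=\acl(bB_P(E))$ and
$$\SU_P(b/E)=\gR(b/E)=\SU(b/B_P(E)).$$
Applied to $eE$, it gives $e\ind^P_{bE}P$. For $\gR$ we conclude by (R2). For $\SU_P$ we use the Lascar inequalities, whose two bounds agree because $\SU_P(b/E)$ is finite.
\end{proof}

\begin{prop}\label{P:formula}
For an imaginary $e$ and a real set $C$, the rank $\delta(e/C):=\SU_P(\cl(eC)/eCP)$ is finite, and
$$\gR(e/C)=\omega\cdot\SU(\cl(eC)/\cl(C))+\SU(B_P(eC)/C^c)-\delta(e/C).$$
\end{prop}
\begin{proof}
Let $aC$ be a tight cover of $eC$ with $a$ finite. Choose a small $Q\subset P$ containing $(aC)^c$ such that $a\ind^P_{eCQ}P$. Computing over $CQ$ gives $\gR(a/CP)=\omega\cdot\SU(a/CP)$. Lemma~\ref{L:split}(1), applied to $eCQ$, gives $\gR(a/eCP)=\delta(e/C)<\omega$. The difference of these values is $\gR(e/CP)$. Now apply Lemma~\ref{L:split}(2).
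\end{proof}

\begin{exmp}
Let $T=\mathrm{ACF}_p$, and let $e=\code{G_b(P)*a}$ be of Pillay form. All conjugates of $a$ over $e$ are interdefinable over $P$, so $a$ is a tight cover by Lemma~\ref{L:tight}(1). Moreover $B_P(e)=\acl(b)$, and the orbit isolates a type over $eP$ \cite{Zhu1}. Hence $\delta(e/\emptyset)=\dim G_b$, and $\gR$ is Zhu's geometric rank.
\end{exmp}

\section{Lascar Rank and Morley Rank of Imaginaries}
In this section we compute $\SU_P(e/C)$. After taking a non-forking extension we may assume that $C$ is real. By Lemma~\ref{L:split}(2) we may then add $P$ to the base.

Call a set \textbf{closed} if it has the form $\acl(CP)$ with $C$ small and real. Over a closed set, $\ind^P$ and $\ind$ agree on real sets, and the $L$-type of a real tuple determines its $L_P$-type. Both statements follow from Fact~\ref{F:pairs}.

\subsection{Types of Rank One}
\begin{defi}
Let $X$ be closed, and let $q=\tp(a/X)$ have SU-rank $1$. The \textbf{height} of $q$ is $\hgt(q):=\SU_P(a/X)$.
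\end{defi}

We recall some geometric stability theory. Let $r$ be a minimal type over $C=\acl(C)$ in a stable theory, and let $Q=\acl(Q)\supset C$. A \textbf{plane curve} of $r$ is a type $\tp(a_1a_2/\acl(Qb))$ of rank $1$, where $a_1,a_2$ realize $r$ and neither is algebraic over $Qb$. We take $b$ interalgebraic over $Q$ with the canonical base of this type, and call $\SU(b/Q)$ the \textbf{dimension of its family} over $Q$.

\begin{fact}\label{F:gst}
Let $r$ be as above.
\begin{enumerate}
\item Triviality and local modularity of minimal types are preserved under non-orthogonality \cite[Chapter 2]{Pil96}.
\item Suppose that $r$ is non-orthogonal to a type over $Q=\acl(Q)\subset C$. If $C'\equiv_QC$ and $C'\ind_QC$, then $r$ is non-orthogonal to its conjugate over $C'$ \cite[V.3.4]{She}.
\item Suppose that $r$ is locally modular, $Q\supset C$, and $\tp(b/Q)$ is almost internal to $r$. Then $\tp(b/Q)$ is one-based: for all $D\supset Q$, the tuple $b$ is independent from $D$ over $\acl(Qb)\cap\acl(D)$ \cite{Pil96,Wag04}.
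\item (Hrushovski) If $r$ is not locally modular, it has families of plane curves of arbitrarily large dimension \cite[Chapter 5]{Pil96}.
\end{enumerate}
\end{fact}

For theories of rank one, the values $1$, $2$, $\omega$ below go back to Buechler \cite{Bue} and Vassiliev \cite{Vas}. We need them for individual types, where orthogonality to $P$ (that is, to every type over $P$) also plays a role.

\begin{prop}\label{P:height}
Let $q$ be a type of SU-rank $1$ over a closed set $X$. Then $1\leq\hgt(q)\leq\omega$.
\begin{enumerate}
\item Suppose that $T$ is stable. If $q$ is trivial or orthogonal to $P$, then $\hgt(q)=1$. Otherwise $\hgt(q)=2$ if $q$ is locally modular, and $\hgt(q)=\omega$ if it is not.
\item If $T$ is the theory of a field of SU-rank $1$, possibly with extra structure, then $\hgt(q)=\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $q=\tp(a/X)$. Choose a small $C=\acl(C)\supset C^c$ with $X=\acl(CP)$ and $a\ind_CP$. Then $\hgt(q)=\SU_P(a/C)$. Let $D$ range over small real sets containing $C$ and $D^c$. By Fact~\ref{F:pairs}(3), $\tp_P(a/D)$ forks over $C$ exactly when $a\in\acl(DP)$. So Lemma~\ref{L:split}(1) gives
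\begin{equation}\label{eq:height}
\hgt(q)=\sup\{\SU((aD)^c/D^c)+1\mid a\in\acl(DP)\}\leq\omega.
\end{equation}

(1) Suppose that $\hgt(q)>1$. Then there are $D$ and a tuple $b$ from $P$ with $a\in\acl(Db)\setminus\acl(D)$. As $b\ind_{D^c}D$, the type $q$ is non-orthogonal to $\tp(b/D^c)$, hence to $P$.

It remains to treat $q$ non-orthogonal to $P$. Enlarging $C$ by elements of $P$, we may assume that $q$ is non-orthogonal to a type over $C^c$. The coheir property gives a copy $C'\subset P$ of $C$ over $C^c$, independent from $C$ over $C^c$. By Fact~\ref{F:gst}(2), $q$ is non-orthogonal to a minimal type $r$ over $C'$. So over some $D\supset CC'$, the non-forking extensions of $\tp(a/C)$ and $r$ have interalgebraic realizations. These may be taken independent from $P$ over $D$, which shows that $\hgt(q)=\hgt(r|P)$. By Fact~\ref{F:gst}(1), we may therefore assume that $X=P$, $C\subset P$ and $r=\tp(a/C)$.

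\emph{Lower bounds.} Take a plane curve $\tp(a_1a_2/\acl(Qb))$ of $r$ whose family has dimension $k$. We can realize it with $Qb\subset P$ and $a_1a_2\ind_{Qb}P$. Then $a_1$ and $a_2$ realize $q$. For $D=Qa_2$ we have $D^c=Q$, $a_1\in\acl(DP)$ and $(a_1D)^c=\acl(Qb)$. Hence $\hgt(q)\geq k+1$. If $r$ is not locally modular, Fact~\ref{F:gst}(4) gives $\hgt(q)=\omega$. If $r$ is non-trivial, then over some $Q$ it has three realizations $a_1,a_2,b$ which are pairwise independent but not independent. This gives $k=1$, so $\hgt(q)\geq2$.

\emph{Upper bounds.} Let $a\in\acl(DP)$. Put $Q=D^c$ and write $(aD)^c=\acl(Qb)$ with $b$ finite. Then $a\in\acl(Db)$, $b\ind_QD$ and $a\notin\acl(Qb)$.

Suppose that $r$ is locally modular. Take a Morley sequence $(a_iD_i)_{i<\omega}$ in $\tp(aD/\acl(Qb))$. The tuple $b$ is algebraic over this sequence, and independent from $(D_i)_{i<\omega}$ over $Q$. So $\tp(b/Q)$ is almost internal to $r$. By Fact~\ref{F:gst}(3), $\Cb(aD/\acl(Qb))\subset\acl(aD)$, whence $b\in\acl(aD)$. Thus $\SU(b/Q)=\SU(b/D)\leq1$, and $\hgt(q)\leq2$.

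Suppose that $r$ is trivial. We show that $a\in\acl(D)$, which gives $\hgt(q)=1$. Assume not, and choose a finite $d\subset D$ with $a\in\acl(Qbd)$. Let $b_1,\dots,b_m,d_1,\dots,d_m$ be independent over $Q$, with $b_i\equiv_Qb$ and $d_j\equiv_Qd$. By stationarity there are $a_{ij}$ with $a_{ij}b_id_j\equiv_Qabd$. If $i\neq i'$, then $a_{ij}\ind_{Qd_j}b_{i'}d_{j'}$. Since $a_{ij}\notin\acl(Qd_j)$, it follows that $a_{ij}\ind_Qa_{i'j'}$. The case $j\neq j'$ is symmetric. By triviality, the $m^2$ elements $a_{ij}$ are independent over $Q$. Hence $m^2\leq m(\SU(b/Q)+\SU(d/Q))$, which fails for large $m$.

(2) The element $a$ is definable over a finite tuple of field elements. Adding these to $X$ one at a time, we find a closed $X'\supset X$ and a field element $y$ with $a\in\acl(yX')\setminus X'$. Then $a$ and $y$ are interalgebraic over $X'$, and $\hgt(q)=\SU_P(y/X')$. So we may assume that $a$ is a field element.

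Take field elements $b_1,\dots,b_k\in P$ of joint rank $k$ over $C^c$, and field elements $x_1,\dots,x_k$ of joint rank $k$ over $aCP$. Put $x_0=a-\sum b_ix_i$ and $D=Cx_0\dots x_k$. The tuple $x_0\dots x_k$ has rank $k+1$ over $CP$, so $D^c=C^c$. Clearly $a\in\acl(DP)$. Since $x_1,\dots,x_k$ are linearly independent over $P$, the $b_i$ are $L_P$-definable over $aD$, and so lie in $(aD)^c$. By \eqref{eq:height}, $\hgt(q)>k$ for every $k$.
\end{proof}

\subsection{The Lascar Rank}
We now break an arbitrary type into types of rank one. The first half of the next proof is the usual coordinatization argument.

\begin{lemma}\label{L:series}
Let $X$ be closed and $\SU(a/X)=m>0$. There are a closed $X_1\supset X$ and $a_1\in\acl(aX_1)$ such that $a\ind_XX_1$ and $\SU(a_1/X_1)=1$.
\end{lemma}
\begin{proof}
Write $X=\acl(CP)$ with $a\ind_CP$. Take $D=\acl(D)\supset C$ with $\SU(a/D)=m-1$, and a finite $a_1\subset\Cb(a/D)$ with $a\ind_{Ca_1}D$. Choose $C_1\supset C$ with $\SU(a_1/C_1)=1$ and $C_1\ind_{Ca_1}a$. The canonical base of $\tp(a/\acl(C_1a_1))$ still contains $a_1$, so $a$ forks with $a_1$ over $C_1$. Hence $a_1\in\acl(aC_1)$ and $\SU(a/C_1)=m$. Moving $C_1a_1$ over $aC$, we may assume that $C_1\ind_{aC}P$. Then $aC_1\ind_CP$, and $X_1=\acl(C_1P)$ is as required.
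\end{proof}

Repeat the lemma over $\acl(a_1X_1)$, where $a$ has rank $m-1$, and continue. This produces types $q_i=\tp(a_i/X_i)$ of rank one, for $1\leq i\leq m$. We call them a sequence of \textbf{factors} of $a$, or of $\acl(aX)$, over $X$.

\begin{lemma}\label{L:factors}
Let $n$ be the number of factors of height $\omega$ in such a sequence. Then $\omega\cdot n\leq\SU_P(a/X)<\omega\cdot(n+1)$. If $n=0$, then $\SU_P(a/X)=\sum_i\hgt(q_i)$.
\end{lemma}
\begin{proof}
Put $\alpha_i=\SU_P(a/X_i)$ and $\alpha_{m+1}=0$. Then $\alpha_1=\SU_P(a/X)$ and $\alpha_{i+1}=\SU_P(a/a_iX_i)$. The Lascar inequalities give
$$\alpha_{i+1}+\hgt(q_i)\leq\alpha_i\leq\alpha_{i+1}\oplus\hgt(q_i).$$
Both claims follow by downward induction on $i$.
\end{proof}

In particular, the quantities in the next theorem do not depend on the choice of factors.

\begin{thm}\label{T:lascar}
Let $T$ have finite SU-rank, let $e$ be an imaginary and $C$ a real set. Put $X=\cl(C)$ and $Y=\cl(eC)$. Let $n$ be the number of factors of height $\omega$ of $Y$ over $X$. Let $F$ be the set of elements of $Y$ having no factor of height $\omega$ over $X$, and let $s$ be the sum of the heights of the factors of $F$ over $X$. Then
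$$\SU_P(e/C)=\omega\cdot n+\bigl(s-\SU_P(F/eX)\bigr)+\SU(B_P(eC)/C^c).$$
\end{thm}

The term $\SU_P(F/eX)$ is finite, and Lemma~\ref{L:split}(1) expresses it as a rank in $T$.

\begin{proof}
By Lemma~\ref{L:tight}(4), $Y$ is finitely generated over $X$, and hence so is $F$. By Lemma~\ref{L:factors}, $F$ consists of the elements of $Y$ of finite $\SU_P$-rank over $X$, and $\SU_P(F/X)=s<\omega$.

We have $e\in\aeq(Y)$ and $\SU_P(Y/eX)=\delta(e/C)<\omega$. So Lemma~\ref{L:factors} and the Lascar inequalities give $\SU_P(e/X)=\omega\cdot n+k$ for some $k<\omega$. In a supersimple theory, a type of this rank admits an imaginary $f\in\aeq(eX)$ with
$$\SU_P(f/X)=k\quad\text{and}\quad\SU_P(e/fX)=\omega\cdot n;$$
see \cite[Corollary 5.1.8]{Wag00} and \cite{BPW}.

Since $f\in\aeq(eCQ)$ for some finite $Q\subset P$, Lemma~\ref{L:tight}(3) gives $\cl(f)\subset Y$. By Lemma~\ref{L:split}(1), the elements of $\cl(f)$ have finite $\SU_P$-rank over $f$, hence over $X$. Thus $\cl(f)\subset F$. As $f$ has a tight cover, $f\in\aeq(F)$.

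Since $F$ has finite rank over $fX$, the Lascar inequalities force $\SU_P(e/fF)=\omega\cdot n$. This means that $F\ind^P_{fX}e$. Therefore
$$k=\SU_P(F/X)-\SU_P(F/fX)=s-\SU_P(F/eX).$$
Lemma~\ref{L:split}(2) completes the proof.
\end{proof}

\begin{exmp}
Let $a\notin P$ and $e=\code{a+P}$, either in a pair of pure vector spaces or in a pair of ACF. In both cases $Y=\acl(aP)$ and $\gR(e/\emptyset)=\omega-1$. For vector spaces, $F=Y$ and $s=2$, so $\SU_P(e)=2-1=1$. For fields, $F=P$ and $n=1$, so $\SU_P(e)=\omega$.
\end{exmp}

\subsection{The Morley Rank}
We use the following classical properties of an uncountably categorical theory $T=T\eq$: any two minimal types are non-orthogonal, and Morley rank is finite, definable and equal to SU-rank. See \cite[Chapter 1]{Pil96}.

\begin{proof}[Proof of Theorem~\ref{T:C}]
In both cases, all heights equal $\omega$ by Proposition~\ref{P:height}. So $F=X$ and $n=\SU(Y/X)$ in Theorem~\ref{T:lascar}, which gives the formula.

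Now let $T$ be uncountably categorical and not locally modular. Let $N$ be a small $\aleph_0$-saturated elementary substructure of $(M,P)$, and put $P_0=N\cap P=N^c$. Let $\SU_P(e/N)=\omega\cdot n+k$. We will find a formula in $\tp_P(e/N)$ that belongs to only finitely many types over $N$ of SU-rank at least $\omega\cdot n+k$. By induction on SU-rank, this bounds the Cantor--Bendixson rank over $N$, which is the Morley rank, by the SU-rank. The reverse inequality always holds. Types over other sets are handled by taking a non-forking extension to such an $N$.

Let $aN$ be a tight cover of $eN$ with $a$ finite, and take a finite $b\subset P$ with $a\ind_{Nb}P$. By the formula just proved, $\SU(a/Nb)=n$. Choose an $L(N)$-formula $\varphi(x,y)$, true of $(a,b)$, such that every $\varphi(x,b')$ has Morley rank at most $n$ in $T$. Choose a formula $\theta(z,x)$ of $T_P\eq$ over $N$, true of $(e,a)$, with finitely many solutions in $z$ for each $x$. For $e'$ in the sort of $e$, let
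$$Z(e')=\{b'\in P\mid \exists x\,(\varphi(x,b')\wedge\theta(e',x))\}.$$
By Fact~\ref{F:pairs}(4), $Z(e)=\psi(P,c)$ for an $L$-formula $\psi$ and some $c=g(e)\in P$, where $g$ is an $N$-definable function. Since $c\in B_P(eN)$, we have $\SU(c/P_0)\leq k$. Take $\chi\in\tp(c/P_0)$ of minimal Morley rank and degree. The required formula says
$$g(z)\in\chi(P)\quad\text{and}\quad Z(z)=\psi(P,g(z))\neq\emptyset.$$

Suppose that $e'$ satisfies it and that $\SU_P(e'/N)\geq\omega\cdot n+k$. Put $c'=g(e')$. For any $b'\in Z(e')$ with witness $a'$, the set $a'N$ covers $e'N$. Hence
\begin{equation}\label{eq:squeeze}
n\leq\SU(\cl(e'N)/\cl(N))\leq\SU(a'/NP)\leq\SU(a'/Nb')\leq n.
\end{equation}
So $a'\ind_{Nb'}P$, and $B_P(e'N)\subset(a'N)^c\subset\acl(b'P_0)$. We may choose $b'\in\psi(P,c')$ independent from $B_P(e'N)$ over $c'P_0$. It follows that $B_P(e'N)=\acl(c'P_0)$. The rank formula now gives $\SU(c'/P_0)\geq k$, so $c'\equiv_{P_0}c$ by the choice of $\chi$.

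By stationarity and Fact~\ref{F:pairs}(2), $c'$ and $c$ have the same $L_P$-type over $N$. After an automorphism over $N$, we may assume that $c'=c$. Then $b\in Z(e')$. By \eqref{eq:squeeze}, a witness $a'$ is a solution of $\varphi(x,b)$ of rank $n$ over $NP$. There are finitely many possibilities for $\tp(a'/NP)$, and hence for $\tp_P(a'/N)$. Since $\theta(e',a')$ holds, there are finitely many for $\tp_P(e'/N)$.
\end{proof}

\section{Imaginaries without a Pillay Form}
In this section we prove Theorem~\ref{T:D}. Pillay form for stable $T$ is defined in \cite[Remark 2.3]{Zhu1}. We use only the following part of the definition. The imaginary codes an orbit $G'(P)*a$, where $a$ is real and the group $G'$ and its action are $L$-definable over $P$, and all elements of the orbit have the same $L_P$-type over $P$.

\begin{lemma}\label{L:necessary}
Let $Q\subset P$ be small, and suppose that $B_P(eQ)=\acl(Q)$. If $e$ is interalgebraic over $Q$ with an imaginary of Pillay form, then there is a real tuple $a$ with $a\ind_QP$ and $e\in\aeq(aQ)$.
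\end{lemma}
\begin{proof}
Let $e'=\code{G'(P)*a}$ be that imaginary. A single $P$-definable function sends every element of the orbit to $e'$, so all these elements have the same type over $e'P$. Every realization of $\tp_P(a/e')$ lies in the orbit. By the existence of non-forking extensions, $a\ind^P_{e'}P$, and so $a\ind^P_{eQ}P$. Lemma~\ref{L:base} gives $e\ind^P_QP$. Hence $ae\ind^P_QP$, and in particular $(aQ)^c=\acl(Q)$. Since $e\in\aeq(aP)$ and $e\ind^P_{aQ}P$, we get $e\in\aeq(aQ)$.
\end{proof}

Our example comes from a torsor that does not lift along a group extension. It is in the spirit of the non-eliminable groupoids of Hrushovski \cite{Hru}.

Let $k$ be a countable algebraically closed field. Fix a surjective homomorphism $\pi:H\to G$ of connected commutative algebraic groups over $k$, with $\dim H=2$ and $\dim G=1$, such that
\begin{equation}\label{eq:nonsplit}
\text{no proper closed subgroup of $H$ maps onto $G$.}
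\end{equation}
In characteristic $p$, take the Witt vectors of length two and their projection to $\mathbb G_a$. Then \eqref{eq:nonsplit} follows from $p\cdot(x_0,x_1)=(0,x_0^p)$. In characteristic $0$, take a non-split extension of an elliptic curve by $\mathbb G_a$. A proper closed subgroup mapping onto $G$ would meet $\mathbb G_a$ trivially, and so would split the extension.

Consider structures $(K,V,\tau)$ of the following kind. The field $K\supset k$ is algebraically closed, with constants for $k$. The map $\tau:V\to I$ is surjective, and $G(K)$ acts on $V$, regularly on each fibre $V_t$. Taking $I=\{0\}$ defines a theory $T_0$, and taking $I=K$ defines a theory $T_1$.

Any $k$-isomorphism between the fields of two models lifts to the models, carrying a given section of $\tau$ to a given section. So both theories are complete and uncountably categorical. In $T_0$, naming a point identifies $V$ with the curve $G(K)$, so $V$ is strongly minimal. Also $K\subset\dcl(V)$: the group $G(K)$ consists of differences of points of $V$, and a non-constant $k$-rational function on $G$ takes every value outside $k$. Thus $T_0\eq$ is the expansion by imaginaries of the strongly minimal theory induced on $V$.

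\begin{proof}[Proof of Theorem~\ref{T:D}]
Let $T$ be $T_0\eq$ or $T_1\eq$. Choose a small model $P_0\preceq P$ and $t\in I(P_0)$. For $T_1$, the added constants lie in a small model $P_1\preceq P$, and we arrange that $P_1\subset P_0$ and $t\notin P_1$. Put
$$k_0=K(P_0),\qquad Q=k_0\cup(V(P_0)\setminus V_t).$$
The added constants lie in $\dcl(Q)$, so it suffices to work over $Q$. For every $x\in V_t$ we have:
\begin{enumerate}
\item[(i)] $\acl(Qx)$ is a model of $T$;
\item[(ii)] $\acl(Qxy)\cap K=k_0(y)^{\mathrm{alg}}$ for every tuple $y$ from $K$.
\end{enumerate}
For (i), note that $P_0=\dcl(Qx)$ if $x\in V_t(P_0)$, and that translating the single fibre $V_t$ is an automorphism over $Q$. For (ii), choose a section of $\tau$ that takes the value $x$ at $t$, and values in $Q$ on the rest of $I(P_0)$. With this section, each automorphism of $K$ over $k_0$ lifts to an automorphism fixing $Qx$.

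Let $H(P)$ act on $V_t(P)\times H(M)$ by $h*(x,u)=(\pi(h)+x,\,h+u)$. Let $O$ be the orbit of a point whose second coordinate is generic in $H$ over $P$, and let $e=\code O$. For $x\in V_t(P)$, the set $O_x=\{u\mid(x,u)\in O\}$ is a coset of $(\ker\pi)(P)$.

Every $u\in O_x$ is generic in $H$ over $P$, and $e$ is definable over $xu$. Hence $B_P(eQ)\subset(Qxu)^c=\acl(Qx)$. Choosing $x\in V_t(P)$ independent from $B_P(eQ)$ over $Q$, we get $B_P(eQ)=\acl(Q)$. By Lemma~\ref{L:necessary}, it suffices to rule out a real tuple $a$ with
$$a\ind_QP\quad\text{and}\quad e\in\aeq(aQ).$$

Suppose that $a$ is such a tuple. We claim that $O_x$ meets $\acl(aQx)$ for each $x\in V_t(P)$. Here we use (i) in the way that \cite{Pil07} uses the fact that algebraically closed fields are models. Put $D=aQx$, so that $B_P(eD)=D^c=\acl(Qx)$. Take $u\in O_x$ and a conjugate $u'$ of $u$ over $eD$ with $u\ind^P_Du'$. Then $u\ind_{DP}u'$ and $u\in\dcl(u'P)$, so $u\in\acl(DP)$. Witness this by an $L(D)$-formula $\varphi(z,y)$ having finitely many solutions in $z$ for each $y$. The set
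$$\{b\in P\mid\exists z\in O_x\ \varphi(z,b)\}$$
is non-empty and $eD$-definable. By Fact~\ref{F:pairs}(4) it is $L$-definable over $\acl(Qx)$, and by (i) it has a point there. This proves the claim.

Fix $x_0\in V_t(P)$ and independent generics $g,g'\in G(P)$ over $k_0$. Put $x_1=g+x_0$ and $x_2=g'+x_1$, and choose $u_i\in O_{x_i}\cap\acl(aQx_i)$. Then $h=u_1-u_0$ and $h'=u_2-u_1$ lie in $H(P)$, with $\pi(h)=g$ and $\pi(h')=g'$. Since $a\ind_QP$,
$$h\in\acl(aQx_0x_1)\cap P=\acl(Qx_0g).$$
By (ii), $h$ is algebraic over $k_0(g)$. In the same way, $h'$ is algebraic over $k_0(g')$, and $h+h'=u_2-u_0$ is algebraic over $k_0(g+g')$.

So the loci $W$ and $W'$ of $h$ and $h'$ over $k_0$ are irreducible curves, and $(h,h')$ is generic in $W\times W'$. The closure of $W+W'$ is the locus of $h+h'$, which is an irreducible curve $W''$. Hence $W+w=W''$ for all $w\in W'$. The stabilizer $S$ of $W$ is therefore a closed subgroup of dimension at most $1$ containing $W'-W'$. As $\pi(W')$ is infinite, $\pi(S)=G$. This contradicts \eqref{eq:nonsplit}.
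\end{proof}

\begin{rmk}
This answers both questions at the end of \cite{Zhu1}. The hypothesis that algebraically closed sets are models cannot be dropped from Pillay's description, even for strongly minimal theories. It is not needed for the geometric rank or for the description of forking. Theorems~\ref{T:A}, \ref{T:B} and~\ref{T:C} all apply to $T_0$ and $T_1$.

The computation of the Lascar rank has two limits. It assumes that $T$ has finite SU-rank. Moreover, for unstable theories other than fields of SU-rank $1$, the heights in Theorem~\ref{T:lascar} are described only by \eqref{eq:height}.
\end{rmk}

\end{document}
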